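\documentclass[11pt,runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newcommand{\items}{\mathcal{M}}
\newcommand{\sellable}{\mathcal{S}}
\newcommand{\loans}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{\hat{p}}

\begin{document}

\title{Fair Allocation with Optional Selling:\\ Beyond Two Thirds of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optional Selling: Beyond Two Thirds of the Maximin Share}
\institute{}
\maketitle

\begin{abstract}
We study the division of indivisible goods among $n$ additive agents when any good may instead be sold at its market price, and the proceeds shared. Feige and Gafni proved that every agent can be given $\frac23$ of her maximin share (MMS) in this model. We improve on this in two ways. For every $n$, there is a $\frac57$-MMS allocation. For large $n$, there is a $\bigl(1-O(\frac{(\log\log n)^2}{\log n})\bigr)$-MMS allocation, whatever the prices and the number of goods. Thus the optimal ratio tends to $1$. A loss of $\Omega(\frac1{\log n})$ is known to be unavoidable, so the second result determines the optimal loss up to a factor of $O((\log\log n)^2)$.
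\end{abstract}

\section{Introduction and Preliminaries}

When an estate is divided or a partnership is dissolved, not every good has to be handed over in kind. A good can be put on the market, and money can be split in any proportion. Feige and Gafni~\cite{FeigeGafni} extended the maximin share of Budish~\cite{Budish} to this situation. The option of selling raises the share that an agent may claim. It also creates a new conflict: one agent may base her claim on the sale of a good that another agent values far above its price. As a result, the known guarantee with selling is only $\frac23$, whereas without selling it is at least $\frac79$~\cite{HuangZhou} and tends to $1$ as the number of agents grows~\cite{FGlarge,LinEtAl}. We show that $\frac23$ can be exceeded for every number of agents, and that the cost of the conflict vanishes when there are many agents.

\subsection{Our Fairness Notion}

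There are $n$ agents and a finite set $\items$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$, and good $g$ has a price $p(g)\ge0$. An \emph{allocation} consists of a set $\sellable$ of sold goods, a partition $A_1,\dots,A_n$ of $\items\setminus\sellable$, and payments $P_1,\dots,P_n\ge0$ that sum to $p(\sellable)$. The utility of agent $i$ for the bundle $(A_j,P_j)$ is $v_i(A_j)+P_j$.

\begin{definition}[\cite{FeigeGafni}]
The maximin share of agent $i$ is
\[
MMS_i=\max_{(\sellable,A,P)}\ \min_{1\le j\le n}\ \bigl(v_i(A_j)+P_j\bigr),
\]
where $(\sellable,A,P)$ ranges over all allocations. An allocation is $\rho$-MMS if $v_i(A_i)+P_i\ge\rho\cdot MMS_i$ for every $i$.
\end{definition}

Let $\rho_n$ be the supremum of all $\rho$ such that every instance with $n$ agents has a $\rho$-MMS allocation. We write $x^+=\max\{x,0\}$.

\subsection{Our Results}

Feige and Gafni proved that $\rho_2=1$, that $\frac34\le\rho_3\le\frac{11}{12}$, and that $\rho_n\ge\frac23$ for $n\ge4$. Our first theorem improves the last bound for every $n\ge4$.

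\begin{theorem}\label{thm:57}
Every instance with optional selling has a $\frac57$-MMS allocation.
\end{theorem}

Our second theorem shows that with many agents, almost the full share can be guaranteed.

\begin{theorem}\label{thm:large}
Every instance with optional selling and $n$ agents has a $\bigl(1-O(\frac{(\log\log n)^2}{\log n})\bigr)$-MMS allocation. The implied constant is absolute.
\end{theorem}

Feige and Grinberg~\cite[Theorem~1.1]{FGlower} construct, for every sufficiently large $n$, an instance without selling in which every allocation gives some agent at most a $1-\Omega(\frac1{\log n})$ fraction of her MMS. This is an instance of our model with $p=0$. Together with Theorem~\ref{thm:large}, it gives the following.

\begin{corollary}\label{cor:rate}
There are constants $c,C>0$ such that for all sufficiently large $n$,
\[
\frac{c}{\log n}\ \le\ 1-\rho_n\ \le\ \frac{C(\log\log n)^2}{\log n}.
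\]
\end{corollary}

The sale of goods is handled by three main ideas.
\begin{enumerate}
\item \emph{Ranks together with real goods.} The usual reduction to a common ranking of the goods does not respect prices. For Theorem~\ref{thm:57}, agents are promised ranks, while the goods that are sold are specific real goods.
\item \emph{Loans.} An agent who is short of a little money takes an extra good as collateral. A good is sold only when its price can repay some loans and, together with the released collateral, satisfy one more agent.
\item \emph{Agreeing on prices only.} For Theorem~\ref{thm:large}, either the money provides enough slack for randomized rounding, or many agents agree on how many goods to sell in each price range. In the latter case, a matroid exchange argument removes the market from the problem.
\end{enumerate}

\section{Related Work}

Table~\ref{tab:results} places our bounds next to the earlier ones.

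\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
 & Every $n\ge4$ & Large $n$\\
\midrule
Guarantee of \cite{FeigeGafni} & $\frac23$ & $\frac23$\\
Our guarantee & $\frac57$ & $1-O\bigl(\frac{(\log\log n)^2}{\log n}\bigr)$\\
Impossibility & $\frac{20}{21}$ (at $n=4$) \cite{EzraGarbuz} & $1-\Omega\bigl(\frac1{\log n}\bigr)$ \cite{FGlower}\\
\bottomrule
\end{tabular}
\medskip
\caption{MMS approximation with optional selling. The impossibility results already hold without selling.}
\label{tab:results}
\end{table}

Selling as a way to eliminate envy is studied in~\cite{Karp,Bilo}. If the set of divisible goods is fixed in advance, the worst-case MMS ratio is the same as for indivisible goods~\cite{BeiMixed}. That reduction does not apply here, because each agent chooses her own set of goods to sell. A different kind of disagreement about divisibility is studied in~\cite{BeiSubjective}.

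Without selling, the guarantee for all $n$ rose from $\frac23$~\cite{KPW} through $\frac34$~\cite{Ghodsi,GargTaki} to $\frac79$~\cite{HuangZhou}. Our proof of Theorem~\ref{thm:57} uses ordered instances~\cite{BL,BK}, and the standard pair reduction and bag filling (see~\cite{GargTaki}). Its analysis maintains a private witness partition for each agent, with solid ``pebbles'' and a fluid remainder. This follows Huang and Zhou~\cite{HuangZhou}, who build on Huang and Lu~\cite{HuangLu}. The rule of paying the agent with the smallest MMS out of an expensive good is from~\cite{FeigeGafni}.

That the ratio without selling tends to $1$ was proved independently by Feige and Grinberg~\cite{FGlarge}, with loss $O(\log\log n/\sqrt{\log n})$, and by Lin, Liu, Tao, Wu and Zhang~\cite{LinEtAl}, with loss $O((\log\log n/\log n)^{1/8})$. These are the closest works to Theorem~\ref{thm:large}. A case distinction according to fractional slack, and the use of a reference partition, appear in~\cite{LinEtAl}. Matching small blocks of one partition to small blocks of another appears in~\cite{FGlarge}. The very recent preprint~\cite{EGMMS} also exchanges parts of a reference partition, and announces an asymptotically optimal loss for an epistemic groupwise variant of the MMS. Our contribution concerns selling, and we claim no priority for the case $p=0$.

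We also use the rounding method of Shmoys and Tardos~\cite{ST}, the Steinitz lemma~\cite{GS} in the manner of~\cite{EW}, and the idea of setting aside absorbers~\cite{RRS}.

\section{Overview of Proofs}

\subsection{A Normal Form}

Both proofs start with the same simplifications. It suffices to find a partial allocation, since leftover goods can be sold and leftover money given to anyone. An agent who receives a good may have it sold and keep the proceeds, so we may assume that $v_i\ge p$. We may also assume that every MMS is positive: unless all are zero, replace each agent whose MMS is zero by a copy of an agent whose MMS is positive. The next lemma is a version of the value readjustment in~\cite{FeigeGafni}.

\begin{lemma}\label{lem:normal}
The values of agent $i$ can be lowered so that the following holds, where $MMS_i$ keeps its original value. There is a set $\sellable_i$ on which $v_i=p$, and which contains every good of price above $MMS_i$. The other goods and the money $p(\sellable_i)$ can be split into $n$ bundles, each worth exactly $MMS_i$.
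\end{lemma}

\begin{proof}
Take an allocation attaining $MMS_i$. If a kept good has price above $MMS_i$, sell it and leave the proceeds in its bundle. Let $\sellable_i$ be the set of sold goods. A bundle that contains money is worth exactly $MMS_i$, since otherwise spreading a little of that money over all bundles would raise the minimum. Lower the values in the other bundles until they too are worth $MMS_i$, and lower $v_i$ to $p$ on $\sellable_i$. \qed
\end{proof}

From now on $v_i$ denotes the lowered valuation. In particular, $v_i(\items)=n\cdot MMS_i$.

\subsection{A \texorpdfstring{$\frac57$}{5/7}-MMS Algorithm for General \texorpdfstring{$n$}{n}}

Measure values so that an agent's MMS is $21$ and her target is $15$. Suppose she has $n$ goods of value $14.9$ and price $0$, and completes her bundles by selling about $0.82n$ goods of price $7.4$. A pair with one good of each kind is acceptable, but uses up more than $21$. If all agents are like her, such pairs run out, so some good must be sold. On the other hand, for an agent to whom the price is negligible, a sale may destroy a valuable good and bring nothing in return. She can tolerate a sale only if it also removes an agent.

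Loans reconcile the two. In the example, the first two agents each take a pair, with the smaller good as collateral for a loan of $0.1$. Then one good is sold, the two loans are repaid, and a third agent takes both collaterals together with $0.2$ in money. If no third agent wants this deal, nothing is sold and the borrowers keep their collateral.

In general, a step that uses up more than $21$ for some agent has a collateral that is valuable to her, and a loan that is small. After at most three such steps, she can be the agent who takes the collaterals. We choose the cheapest available deal and keep the change. Provided that no single good is acceptable, the sale then cancels the deficits of all remaining agents at once. A first phase of the algorithm disposes of acceptable single goods. The full proof is in Appendix~\ref{app:57}.

\subsection{Almost the Full MMS for Large \texorpdfstring{$n$}{n}}

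Each bundle in Lemma~\ref{lem:normal} consists of a few large goods and some \emph{fluid}, meaning money and small goods. Let each agent request a random bundle of her own, spread over all goods that she regards as equivalent. In expectation no good is requested more than once, where a request for money counts as a request for a fraction of the goods that the agent would sell. An agent can also give up an $\eps$ fraction of her fluid. If this frees enough value, the requests can be rounded to an allocation.

Otherwise, almost all agents have little fluid, and nearly the same number of large goods. We then fix how many goods to sell in each price range, and pass to an ordered instance without prices. In that instance, a sizable group of agents can still form a bundle for every agent. The others may be short of some bundles, so the results for $p=0$ do not apply directly.

We construct a \emph{reference partition} in which every bundle is liked by many agents, and set aside a random sample of its bundles. Rounding serves almost all other agents from the remaining goods. By the Steinitz lemma, after undoing a few of these assignments the leftover goods form copies of reference bundles. The few unserved agents take bundles from the sample, and the group takes all the other bundles. The full proof is in Appendix~\ref{app:large}.

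\section{Discussion}

Two natural targets remain out of our reach. The first is $1-\rho_n=\Theta(1/\log n)$. Our proof uses $O(\eps^{-1}\log\eps^{-1})$ value levels, and its pigeonhole arguments lose a polylogarithmic factor for each level. This accounts for the two factors of $\log\log n$ in Corollary~\ref{cor:rate}.

The second is a ratio of $\frac34$ for every $n$. Theorem~\ref{thm:large} gives this only for large $n$. The proof of Theorem~\ref{thm:57} loses value when it breaks up a bundle of three medium-sized goods, and this loss makes several of its inequalities tight at $\frac57$. We also do not improve the bounds of~\cite{FeigeGafni} for $n=3$.

\appendix

\section{Full Proof of \texorpdfstring{$\frac57$}{5/7}-MMS Approximation}
\label{app:57}

In any statement about an agent $j$, values and sums of money are measured in her own unit, $MMS_j/21$. She \emph{accepts} a bundle worth at least $15$. Her \emph{shortfall} for $B$ is the sum of money $t_j(B)=(15-v_j(B))^+$. Shortfalls of different agents are compared as actual sums of money. An agent is \emph{active} until she is served. In this appendix, $n$ is the current number of active agents.

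\subsection{Ranks and Moves}

The algorithm holds a set $R$ of goods, initially $\items$, padded with as many goods of value and price zero as needed. It also holds cash $C$, initially $0$. Let $\pmax$ be the highest price in $R$. For a \emph{rank} $u\in\{1,2,\dots\}$, let $v_j(u)$ be the $u$-th largest value of agent $j$ in $R$.

Some ranks are reserved for served agents. At the end we go through the reserved ranks in increasing order, and each holder picks her best remaining good from $R$. If agent $j$ holds rank $u$, this gives her at least $v_j(u)$.

Let $u_1<u_2<\cdots$ be the free ranks. All reserved ranks will exceed $n$, so $u_r=r$ for $r\le n$. There are two moves. Each decreases $n$ by one and preserves this property.
\begin{itemize}
\item A \emph{reservation} reserves some of the ranks $u_n,u_{n+1},\dots$.
\item A \emph{withdrawal} removes a good $g$ from $R$, to be given away or sold, and decreases every reserved rank by one.
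\end{itemize}

After a withdrawal, rank $u-1$ is worth at least what rank $u$ was worth before, so the holders of reserved ranks lose nothing. For an active agent $j$, let $r$ be the minimum of $n$ and the rank of $g$ in her order. Her new list of values of free ranks dominates, entry by entry, her old list with the $r$-th entry deleted. The deleted entry is worth $\max\{v_j(g),v_j(u_n)\}$.

\subsection{Witnesses}

\begin{definition}
A \emph{witness} for an active agent $j$ is a list $w(1)\ge w(2)\ge\cdots\ge0$ with $w(r)\le v_j(u_r)$. Entries greater than $6$ are \emph{pebbles}. Every pebble has a \emph{place}, of one of two kinds:
\begin{itemize}
\item one of $n$ \emph{bins}, where the pebbles in a bin sum to at most $21$;
\item a \emph{slot}, which is a good in $\sellable_j\cap R$ whose price is at least the pebble. Distinct pebbles have distinct slots.
\end{itemize}
The \emph{surplus} of the witness is $\sum_r w(r)+C-21n$.
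\end{definition}

By Lemma~\ref{lem:normal}, every agent starts with a witness of surplus $0$. After a move we construct a witness with one bin fewer. The \emph{loss} is the decrease in $\sum_r w(r)$. Among the constructions given below, we always use one of least loss. To \emph{trim} a pebble is to lower it to $6$, after which it needs no place. We may always delete a larger entry instead of a smaller one, as the resulting sorted list is still dominated by the values of the free ranks.

A bin is \emph{low} if it contains none of the first $n-1$ entries. A low bin exists. It has at most three pebbles $y_1\ge y_2\ge y_3$, and these satisfy $y_1\le w(n)$, $y_2\le w(n+1)$ and $y_3\le7$. For a set $T$ of free ranks, $w(T)$ is the sum of the corresponding entries.

\begin{lemma}\label{lem:swap}
Let $x_1\ge\dots\ge x_a$ be entries of a witness, and let $y_1\ge\dots\ge y_b$ be the pebbles of a bin. Pad both lists with zeros. The ranks of $x_1,\dots,x_a$ and the bin can be removed with loss
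\[
\sum_r\max\{x_r,y_r\}-6(b-a)^+.
\]
\end{lemma}

\begin{proof}
The sum equals $\int_0^\infty\max\{\#\{r:x_r>\theta\},\#\{r:y_r>\theta\}\}\,d\theta$. Hence deleting an entry that belongs to both lists decreases the bound by exactly its value, and we may assume that there is no such entry. For each $r\le a$, if $y_r\ge x_r$, delete $y_r$ instead of $x_r$. Otherwise delete $x_r$, and give its place to $y_r$ if $r\le b$. Trim the remaining pebbles of the bin. \qed
\end{proof}

\begin{lemma}\label{lem:reserve}
Suppose that $v_j(u_n)<15$, fix a low bin $Y$ of agent $j$, and reserve a set $T$.
\begin{enumerate}
\item[(a)] If $T=\{u_n\}$, the loss is at most $21$.
\item[(b)] If $T$ contains $u_n$ and $u_{n+1}$, the loss is at most $w(T)+1$. It is at most $w(T)$ if $Y$ has at most two pebbles.
\item[(c)] If $T=\{u_n,u_{n+1}\}$, the loss is at most $21$ unless $6<w(n+1)\le\pmax$.
\end{enumerate}
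\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:swap} with $Y$. Trimming $y_2$ and $y_3$ costs at most $4.5$.

(b) Apply Lemma~\ref{lem:swap} with $Y$ to $w(n)$, $w(n+1)$ and the other pebbles of $T$, and delete the remaining entries of $T$. Only $y_3$ can add to $w(T)$, and it adds at most $y_3-6\le1$.

(c) If $w(n+1)\le6$, then $Y$ has at most one pebble, and the loss is at most $w(T)<21$. If $w(n+1)>\max\{6,\pmax\}$, the first $n+1$ entries are all in bins, so two of them share a bin. Lemma~\ref{lem:swap} with that bin bounds the loss by the total of the bin. \qed
\end{proof}

\begin{lemma}\label{lem:withdraw}
Suppose that $v_j(u_n)<15$. The loss of agent $j$ from a withdrawal is at most
\begin{enumerate}
\item[(a)] $\max\{21,\pmax+9\}$;
\item[(b)] $15+(\pmax-6)^+$, if $v_j(u_1)<15$;
\item[(c)] $\max\{21,\pmax+6\}$, if $v_j(u_{n+1})\le9$.
\end{enumerate}
Here all quantities refer to the state before the withdrawal.
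\end{lemma}

\begin{proof}
Let $g$ be the withdrawn good. We must delete an entry $x=w(r)$ with $r\le n$, and we lose $g$ as a slot. Let $q\le\pmax$ be the pebble in that slot, with $q=0$ if there is none. There are two constructions.

The first applies if $x$ has no slot. Trim $q$, delete $x$, remove the bin of $x$, and trim its other pebbles. (If $x$ is not a pebble, there are fewer than $n$ pebbles, and we remove an empty bin.) If the bin has another pebble, at least $6$ of its value survives. So the loss is at most $\max\{x,15\}+(q-6)^+$.

In the second, delete $q$ if $q\ge x$. Otherwise delete $x$, and give its place to $q$ if $q>0$. Then remove a bin that contains none of the first $n-1$ entries of the new list, and trim its pebbles. Each of them is at most $w(n+1)<15$. Trimming one, two or three such pebbles costs at most $9$, and at most $6$ if $w(n+1)\le9$. So the loss is at most $\max\{x,q\}+9$, or $\max\{x,q\}+6$ respectively.

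If $x$ has a slot, then $6<x\le\pmax$, and the second construction gives all three bounds. If $x$ has no slot and $q=0$, the first gives all three. In the remaining case $g\in\sellable_j$, so $v_j(g)=p(g)$ and $x\le\max\{\pmax,15\}$. The second construction gives (c), and it gives (a) if $x>15$. If $x\le15$, the first gives (a) and (b). \qed
\end{proof}

\subsection{Phase 1: Acceptable Single Goods}

Phase 1 lasts as long as $v_j(u_1)\ge15$ or $\pmax\ge15$ for some active agent $j$. Call agent $j$ \emph{safe} if $v_j(u_n)\ge15$, and \emph{exposed} if $\pmax>12$ and $v_j(u_{n+1})>9$. Repeatedly apply the first rule whose condition holds.
\begin{enumerate}
\item \emph{Some agent is safe.} She reserves $u_n$.
\item \emph{No agent is exposed.} If $\pmax\ge15$ for the active agent with the smallest MMS, withdraw and sell the most expensive good, pay her $15$, and add the rest to $C$. Otherwise, withdraw a good that some active agent accepts, and give it to her.
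\item \emph{Some agent is exposed.} Let $i$ be an active agent minimizing $t_i(u_{n+1})$, and let $i'$ minimize $t_{i'}(u_n)$ among the other active agents. If $i'$ exists and $t_{i'}(u_n)\le\pmax/2$, reserve $u_n$ for $i'$ and $u_{n+1}$ for $i$, then withdraw and sell the most expensive good, pay both shortfalls, and add the rest to $C$. Otherwise, agent $i$ reserves $\{u_n,u_{n+1}\}$.
\end{enumerate}

For an exposed agent, the shortfalls for $u_n$ and for $u_{n+1}$ are both below $\pmax/2$. Hence in Rule~3 we have $t_i(u_{n+1})<\pmax/2$, and the sale covers both payments. If there is no sale, then $i$ is herself the exposed agent, so she accepts the pair.

\begin{lemma}\label{lem:phase1}
Throughout Phase 1, every active agent is safe or has a witness of nonnegative surplus.
\end{lemma}

\begin{proof}
A safe agent remains safe under both moves. So consider a remaining agent $j$ who is not safe before any of the moves of the rule. For Rule~1, use Lemma~\ref{lem:reserve}(a). For Rule~2, use Lemma~\ref{lem:withdraw}(a) if $\pmax\le12$, and Lemma~\ref{lem:withdraw}(c) otherwise. The loss exceeds $21$ by at most $(\pmax-15)^+$, and the cash grows by at least that much.

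For Rule~3, write $b=w(n)$ and $s=w(n+1)$. Suppose first that there is no sale. If the loss exceeded $21$, Lemma~\ref{lem:reserve} would give $b+s>20$ and $s\le\pmax$. As $b\ge s$, this implies $t_j(u_n)\le15-b<\min\{5,s-5\}\le s/2\le\pmax/2$. Then there would have been a sale.

Suppose now that there is a sale. The rule consists of one reservation and one withdrawal, so we must show that the total loss, minus the growth $\Delta\ge0$ of the cash, is at most $42$. By the choice of $i$ and $i'$,
\[
\Delta\ \ge\ \pmax-(15-b)-\min\{15-s,\ \pmax/2\}.
\]
If $\pmax\ge10$, the total loss minus $\Delta$ is at most
\[
(b+s+1)+\max\{21,\pmax+9\}-(\pmax-30+b+s)\le42.
\]
If $\pmax<10$, the withdrawal loses at most $21$. So does the reservation, unless $s\le\pmax$. In that case its loss minus $\Delta$ is at most $(b+s+1)-(\pmax/2-15+b)\le16+\pmax/2<21$. \qed
\end{proof}

\subsection{Phase 2: Loans}

From now on, $v_j(u_1)<15$ and $\pmax<15$ for every active agent $j$. Both moves preserve this. No agent is safe, so all surpluses are nonnegative when the phase begins.

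A \emph{loan step} is specified by a set $\sigma$ of free ranks that no active agent accepts, and one more free rank $c$, the \emph{collateral}. Among the agents who accept $\sigma\cup\{c\}$, one with the smallest shortfall for $\sigma$ reserves $\sigma\cup\{c\}$. We record an open \emph{loan}, whose amount is this shortfall.

For an active agent $j$ and a set $\loans$ of one, two or three open loans, let $\mathrm{cost}(j,\loans)$ be the total amount of these loans, plus her shortfall for the set of their collaterals. After every loan step, find a pair $(j,\loans)$ of least cost. If this cost is at most $\pmax$, perform a \emph{settlement}:
\begin{itemize}
\item Withdraw and sell the most expensive good.
\item Pay each borrower in $\loans$ the amount of her loan, in exchange for her collateral.
\item Serve $j$ with these collaterals and her shortfall, and add the remaining money to $C$.
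\item Close all loans. Borrowers outside $\loans$ keep their collateral.
\end{itemize}
Every borrower holds an acceptable bundle, whether or not her loan is ever repaid. Note that $\pmax$ does not change between settlements.

We will show that all surpluses are at least $-6$ before every step. Assuming this, the algorithm performs the first of the following steps that applies.

\medskip\noindent\textbf{Step 1.} If some agent accepts $\{u_n,u_{n+1}\}$, perform a loan step with $\sigma=\{u_n\}$ and $c=u_{n+1}$.

\medskip\noindent\textbf{Step 2.} Let $\sigma=\{u_n,u_{n+1}\}$. Let $\ell\ge n+1$ be the least index such that every free rank after $u_\ell$ is worth at most $5$ to every active agent. Suppose some agent accepts $\sigma$ together with all these ranks and all the cash. Add the ranks to $\sigma$ one at a time, and then add cash continuously, until some agent accepts the bag. She takes it.

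The bag is worth at most $20$ to every agent. By Lemma~\ref{lem:reserve}(b), no surplus decreases.

\medskip\noindent\textbf{Step 3.} Now, for every active agent $j$,
\begin{equation}\label{eq:dry}
v_j(u_n)+v_j(u_{n+1})+\sum_{r>\ell}v_j(u_r)+C<15.
\end{equation}
We have $\ell\ge n+2$, since otherwise $\sum_r w(r)+C<15n\le21n-6$. Some agent values $u_\ell$ above $5$, and therefore accepts $T=\{u_{\ell-2},u_{\ell-1},u_\ell\}$.

Fix a low bin for each agent. Call an agent \emph{tight} if this bin has at most two pebbles and $w(n)+w(n+1)+w(\ell)>21$. If no agent is tight, an agent who accepts $T$ reserves it. Otherwise, perform a loan step with $\sigma=\{u_n,u_{n+1}\}$ and $c=u_\ell$.

In the first case no surplus decreases, by Lemma~\ref{lem:swap}. Indeed, all pebbles have index at most $\ell$, so a low bin with three pebbles dominates the entries of $T$, and the loss is at most $21$. With fewer pebbles, the loss is at most $w(n)+w(n+1)+w(\ell)\le21$.

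In the second case, consider a tight agent. She accepts $\sigma\cup\{c\}$, so the loan step is possible. She has $w(\ell)>6$, so her first $\ell$ entries are pebbles. If none of them had a slot, \eqref{eq:dry} would give $\sum_r w(r)+C<21(n-1)+15$, contrary to the bound on her surplus. Hence $\pmax>6$ for her. Also $w(n)+w(n+1)>14$, so her shortfall for $\sigma$ is below $1$. Therefore \emph{the amount of every loan in Step~3 is less than $\pmax/6$.}

\begin{lemma}\label{lem:phase2}
Every active agent has surplus at least $-6$ before every step of Phase 2, and nonnegative surplus after every settlement.
\end{lemma}

\begin{proof}
Fix an agent $j$. We follow her from a moment at which her surplus is nonnegative and no loan is open, up to and including the next settlement.

A loan step \emph{hurts} her if its loss is $21+h$ with $h>0$. Let $s$ be her witness entry for the collateral. By Lemma~\ref{lem:reserve}(b), $w(\sigma)+s+1\ge21+h$. So she accepts $\sigma\cup\{c\}$, and the amount of the loan is at most $15-w(\sigma)$. Hence $h$ plus the amount of the loan is at most $s-5$. In particular, $s>5$.

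Let $\loans$ be the set of open loans that hurt her, and let $D$ be the sum of their values $h$. Her surplus is at least $-D$. If $1\le|\loans|\le3$, then summing over $\loans$ gives
\begin{equation}\label{eq:claim}
D+\mathrm{cost}(j,\loans)\ \le\ \max\Bigl\{15,\ \sum s\Bigr\}-5|\loans|.
\end{equation}

\emph{Case 1: $\pmax\le6$ for agent $j$.} By Lemma~\ref{lem:reserve}(c), Step~1 does not hurt her. She is never tight, so Step~3 hurts her only if her low bin has three pebbles. Then Lemma~\ref{lem:swap} bounds the loss by $w(n)+w(n+1)+y_3<22$, so $h<1$. She accepts the collaterals of any three loans that hurt her, and these loans total less than $\pmax/2$. So a settlement occurs no later than the third such loan, and $D<3$ throughout. The withdrawal loses at most $15$ by Lemma~\ref{lem:withdraw}(b), so the settlement raises her surplus by at least $6$.

\emph{Case 2: $\pmax>6$ for agent $j$.} A step that hurts her has $s\le\pmax<15$ if it is Step~1, and $s<7.5$ if it is Step~3. If $|\loans|=1$, the right side of~\eqref{eq:claim} is $10$. So if $\pmax\ge10$, the first loan that hurts her is followed by a settlement. If $\pmax<10$, one such loan leaves $D\le s-5<5$. With two such loans, the right side of~\eqref{eq:claim} is at most $\max\{5,2\pmax-10\}<\pmax$, and a settlement follows. This proves the bound before every step.

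Consider the settlement. By Lemma~\ref{lem:withdraw}(b), its withdrawal loses at most $\pmax+9$. If $\loans\ne\emptyset$, we have just seen that $D+\mathrm{cost}(j,\loans)\le10$. As the settlement has least cost, the cash grows by at least $\pmax-\mathrm{cost}(j,\loans)$. Her new surplus is at least
\[
-D+21-(\pmax+9)+\pmax-\mathrm{cost}(j,\loans)\ \ge\ 2.
\]

Suppose that $\loans=\emptyset$, so that her surplus has stayed nonnegative. If $v_j(u_{n+1})\le9$ at the settlement, the withdrawal loses at most $21$, by Lemma~\ref{lem:withdraw}(c) and $\pmax<15$. Otherwise, consider the loan step just performed. The first two ranks that it reserved precede the current $u_{n+1}$, so each is worth more than $9$ to her. Thus it was Step~1, and she accepted the pair. Let $z$ be the sum of her witness entries for the pair. That step lost at most $z+1$, and her cost for its loan alone is at most $30-z$. Her new surplus is at least
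\[
42-(z+1)-(\pmax+9)+\pmax-(30-z)=2.
\]
This covers all cases. \qed
\end{proof}

By Lemma~\ref{lem:phase2}, a step can be performed as long as some agent is active. Every step serves an agent, and every served agent ends up with at least $\frac{15}{21}=\frac57$ of her MMS. This proves Theorem~\ref{thm:57}.

\section{Full Proof of the Bound for Large \texorpdfstring{$n$}{n}}
\label{app:large}

In this appendix $n$ is the total number of agents, and is sufficiently large. For a large constant $C$, put
\[
k=\Bigl\lfloor\frac{\log n}{C(\log\log n)^2}\Bigr\rfloor,\qquad \eps=\frac1k,\qquad \Lambda=n^{0.001},\qquad E=n^{0.96}.
\]
We construct a $(1-8\eps)$-MMS allocation.

Write $\mu_i=MMS_i$ and $a_i=v_i/\mu_i$. The \emph{levels} are the numbers $\eps(1+\eps)^j\le1$ with $j=0,1,\dots$. There are $K=\Theta(k\log k)$ levels, so $K\log\log n=O(\log n/C)$. A fixed number of quantities of the form $(\log n)^{O(K)}$ will appear. We choose $C$ so that each is at most $\Lambda$.

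The \emph{large} goods of agent $i$ are $L_i=\{g\notin\sellable_i:a_i(g)\ge\eps\}$. Round $a_i$ down to a level on $L_i$. Her \emph{fluid} is $f_i=a_i(\items\setminus L_i)$. A \emph{plan} for agent $i$ is a list of bundles, each consisting of at most $k$ large goods and an amount $d\in[0,1]$ of fluid. The sets of large goods must be disjoint, and the amounts must sum to at most $f_i$. Lemma~\ref{lem:normal} gives each agent a plan with $n$ bundles, each of value in $[1-\eps,1]$.

\subsection{Rounding}

The first lemma is the rounding of Shmoys and Tardos~\cite{ST}.

\begin{lemma}\label{lem:st}
Suppose each recipient $i$ has an ordering of the goods and a vector $x_i\ge0$, where $\sum_i x_i(g)\le1$ for all $g$. There are disjoint sets $A_i$, with $A_i$ in the support of $x_i$ and of size $\lfloor x_i(\items)\rfloor$, such that $\sum_i p(A_i)\le\sum_{i,g}x_i(g)p(g)$, and $|A_i\cap Q|\ge\lfloor x_i(Q)\rfloor$ for every prefix $Q$ of the ordering of $i$.

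In particular, $a(A_i)\ge\sum_g x_i(g)a(g)-\max_{g:x_i(g)>0}a(g)$ for every valuation $a$ that is nonincreasing along this ordering.
\end{lemma}

\begin{proof}
Cut $x_i$ along the ordering into consecutive pieces of mass $1$, and discard the remainder. This is a fractional matching of pieces to goods that covers all pieces. By integrality of bipartite matching, its support contains a matching that covers all pieces and has no larger total price. The first $\lfloor x_i(Q)\rfloor$ pieces of $i$ are supported in $Q$. For the last claim, apply this to the prefixes $\{g:a(g)>\theta\}$ and integrate over $\theta$. \qed
\end{proof}

\begin{lemma}\label{lem:slack}
Let $n/2\le t\le n$, and let $N_1,N_2$ be disjoint sets of agents. Suppose each agent in $N_1$ has a plan with $t$ bundles of value at least $\tau$, and each $i\in N_2$ has a vector $x_i\ge0$ with $\sum_g x_i(g)a_i(g)\ge2$. Suppose that for every good $g$,
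\[
\frac1t\sum_{i\in N_1}\bigl(1-\eps\cdot\mathbf 1[g\notin L_i]\bigr)+\sum_{i\in N_2}x_i(g)\ \le\ 1-n^{-1/4}.
\]
Then we can give value at least $\tau-2\eps$ to each agent in $N_1$, and at least $1$ to each agent in $N_2$. An agent whose plan has no fluid receives at most $k$ goods and no money.
\end{lemma}

\begin{proof}
Let $z=n^{0.7}$. For $i\in N_1$, a \emph{class} is the set of goods of one level in her plan. She discards every bundle that meets a class of size less than $z$. If $f_i<z$, she also discards the bundles with $d>\eps$, and sets $d=0$ in the others. She discards at most $(K+k)z=o(n^{3/4})$ bundles.

She now chooses one of her remaining bundles uniformly at random, independently of the other agents, and forms a request $x_i$. If the bundle has $r$ goods from a class $Q$, she requests a fraction $r/|Q|$ of every good in $Q$. If it has fluid $d>0$, she requests a fraction $(1-\eps)d/f_i$ of every good outside $L_i$.

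All these fractions are at most $k/z$. Including $N_2$, the expected total request for any good is at most $1-\frac12n^{-1/4}$. By the Chernoff bound, the total exceeds its expectation by $\frac12n^{-1/4}$ with probability at most $\exp(-\Omega(n^{-1/2}z/k))=\exp(-n^{0.2-o(1)})$. At most $kn^2$ goods are large for some agent, and the random part of the total is the same for all other goods. So there is an outcome in which every total is at most $1$.

Apply Lemma~\ref{lem:st} to the restrictions of the vectors $x_i$ to $\items\setminus\sellable_i$, with goods ordered by $a_i$. Sell all unassigned goods. By the bound on prices, the proceeds suffice to pay every agent $i$ the amount $\sum_{g\in\sellable_i}x_i(g)p(g)$. This is her full value for that part of her request.

An agent in $N_2$ loses at most $1$ in the rounding. For an agent in $N_1$, the mass requested at each level is an integer, so only thresholds $\theta<\eps$ contribute to her loss in the rounding, which is at most $\eps$. She lost at most another $\eps$ in forming her request. \qed
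\end{proof}

Let $q(g)$ be the fraction of agents for whom $g$ is large, and put
\[
F_i=\sum_{g}(1-q(g))\,a_i(g)\ \le\ n.
\]

\begin{proposition}\label{pro:slack}
If $\sum_iF_i\ge n^{1.8}$, there is a $(1-3\eps)$-MMS allocation.
\end{proposition}

\begin{proof}
At least $n^{0.8}/2$ agents have $F_i\ge n^{0.8}/2$. Let $N_2$ consist of $h=\lfloor\eps n^{0.8}/4\rfloor$ of them, each with $x_i(g)=\eps(1-q(g))/h$. This vector is worth $\eps F_i/h\ge2$. Let $N_1$ be the other agents, and let $t=n$. The left side of the inequality in Lemma~\ref{lem:slack} is at most
\[
\bigl(1-\eps(1-q(g))\bigr)-(1-\eps)\frac hn+\eps(1-q(g))\ \le\ 1-n^{-1/4}.
\]
So the lemma applies with $\tau=1-\eps$. \qed
\end{proof}

\subsection{Removing the Market}

An \emph{ordered instance} has positions $1,2,\dots$ in place of goods, and no prices. Each agent's values lie in $[0,1]$, are nonincreasing in the position, and are eventually zero.

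\begin{proposition}\label{pro:ordered}
Suppose that $\sum_iF_i<n^{1.8}$. After giving at most $E$ agents their full MMS, we can construct an ordered instance for the remaining $n'$ agents with the following properties. Every allocation of positions can be converted to a real allocation with at least the same normalized values. Moreover, for some number $\ell$:
\begin{enumerate}
\item[(O1)] Every agent has total value at least $(1-2\eps)n$.
\item[(O2)] All but at most $E$ agents have a plan without fluid, with at least $n-E$ bundles of value at least $1-2\eps$, that uses only the first $\ell+E$ positions.
\item[(O3)] There is a set $T_0$ of at least $n/(3\Lambda)$ agents such that each $i\in T_0$ satisfies the following. For some $\ell_i\ge\ell-E$, her first $\ell_i$ values are levels, and her later values are below $\eps$. She can partition the first $\ell_i$ positions, together with at most $E$ \emph{tokens} of value $\eps$, into $n'$ bundles of value in $[1-5\eps,1]$. The total value of the tokens is at most her value for the positions after $\ell_i$.
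\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Most agents are regular.} Let $Z$ be the set of agents $i$ with $a_i(\{g:p(g)>\mu_i\})\ge n^{0.95}$, sorted by increasing MMS. A good whose price exceeds the MMS of the $r$-th of them is sold by each of the first $r$. So the $r$-th has $F_i\ge rn^{-0.05}$, and summing gives $|Z|\le2n^{0.925}$.

Let $L=\{g:q(g)>\frac12\}$ and $\ell=|L|$. Then $a_i(\items\setminus L)\le2F_i$, and
\[
\sum_i|L\setminus L_i|\ \le\ 2n\sum_gq(g)(1-q(g))\ \le\ 2k\sum_iF_i.
\]
Call $i\notin Z$ \emph{regular} if $a_i(\items\setminus L)\le n^{0.9}$ and $|L\setminus L_i|\le n^{0.9}$. All but $n^{0.93}$ agents are regular. Goods of price at most $\mu_i$ have $a_i(g)\le1$. Hence a regular agent has $f_i\le2n^{0.95}$, and $|L_i|$ is within $kn^{0.9}$ of $\ell$.

\emph{Serving $Z$.} If $Z\ne\emptyset$, let $\mu$ be the largest MMS in $Z$. Cut the price of each good $g$ into $\lfloor p(g)/\mu\rfloor$ tickets of size $\mu$, and a remainder. There are at least $n^{0.95}/2$ tickets, so we can form at least $n^{0.02}$ disjoint batches of $|Z|$ tickets. A batch is \emph{bad} for agent $i$ if its tickets from goods of $\sellable_i$ total more than $\eps\,p(\sellable_i)$. Fewer than $k$ batches are bad for any one agent. So some batch is bad for at most half of the regular agents. Let $N$ be the set of the other regular agents.

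Sell the set $B$ of goods that contribute to this batch, where $|B|\le|Z|$. Pay one ticket to each agent of $Z$, and keep the remaining money $C_0$. Put $n'=n-|Z|$. Each $i\in N$ discards $|Z|$ of her $n$ bundles, including all those that contain a kept good from $B$. She has
\begin{equation}\label{eq:money}
p(\sellable_i\setminus B)+C_0\ \ge\ (1-\eps)\,p(\sellable_i).
\end{equation}
If $Z=\emptyset$, take $B=\emptyset$ and $C_0=0$, and let $N$ be all regular agents.

\emph{Agreeing on prices.} For an integer $c$, \emph{range} $c$ consists of the goods outside $B$ with price in $[(1+\eps)^c,(1+\eps)^{c+1})$. For $i\in N$, let $\sellable_i^+$ be the goods of $\sellable_i\setminus B$ with price at least $\eps\mu_i$. There are at most $kf_i$ of them. The \emph{signature} of $i$ lists how many lie in each range, rounded down to $0$ or to a number $\lceil(1+\eps)^j\rceil$ with $j\ge0$.

There are $(\log n)^{O(K)}$ signatures. Indeed, if $\sellable_i^+\ne\emptyset$, then $p(\items)/n\le\mu_i\le k\,p(\items)$, which leaves $O(k\log n)$ choices for the price interval that contains $\mu_i$. All goods in higher ranges belong to $\sellable_i^+$, so those counts are determined. Only $O(K)$ other ranges can meet $\sellable_i^+$, and each has $O(k\log n)$ possible counts.

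So some $T_0\subseteq N$ with $|T_0|\ge n/(3\Lambda)$ has a common signature $(s_c)$. Selling any $s_c$ goods of each range $c$ yields at least $C_1=\sum_cs_c(1+\eps)^c$. For $i\in T_0$, we have $C_1\ge(1-2\eps)\,p(\sellable_i^+)$. Divide $C_0+C_1$ into finitely many \emph{coins}, each smaller than $\eps\mu_i$ for every $i$.

\emph{The ordered instance.} Call a set of coins and goods outside $B$ \emph{independent} if it omits at least $s_c$ goods of each range $c$. This defines a partition matroid. Fix a set $D$ with exactly $s_c$ goods of each range $c$, so that $|D|\le2kn^{0.95}$. We give every remaining agent an independent set $I_i$.
\begin{itemize}
\item For $i\in T_0$, it consists of the kept goods in her $n'$ bundles, the goods of $\sellable_i\setminus(B\cup\sellable_i^+)$, and all coins.
\item For any other regular agent, $I_i=L_i\setminus(B\cup D)$.
\item For the rest, it consists of the goods outside $B\cup D$ of price at most $\mu_i$.
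\end{itemize}
The value of position $x$ for agent $i$ is the $x$-th largest normalized value in $I_i$, or $0$ if $x>|I_i|$.

Given an allocation of positions, process them in increasing order, skipping those of no value to their holders. When agent $i$ holds position $x$, her best $x$ elements of $I_i$ form an independent set, and fewer than $x$ elements have been picked. By the matroid exchange property, she can pick one of these $x$ elements while keeping the picked set independent. At the end, selling the unpicked goods yields at least $C_1$, so all coins can be paid.

Properties (O1) and (O2) follow from the bounds on $f_i$, $|L_i|$, $|B|$ and $|D|$, and from the definition of $Z$. For (O2), a regular agent keeps the large goods of her intact bundles with $d\le\eps$. At most $kf_i$ bundles have $d>\eps$.

For (O3), let $i\in T_0$. By~\eqref{eq:money} and the bound on $C_1$, the coins and the goods of $\sellable_i\setminus(B\cup\sellable_i^+)$ are worth at least $(1-3\eps)\,p(\sellable_i)$ in money. So her elements of value below $\eps$ are worth at least $1-3\eps$ times the total fluid of her $n'$ bundles. Replace the fluid $d$ of each bundle by $\lfloor(1-3\eps)d/\eps\rfloor$ tokens. Each bundle loses at most $4\eps$, and there are at most $kf_i\le E$ tokens. \qed
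\end{proof}

From now on we work in this ordered instance. An agent \emph{likes} a set of positions if she values it at $1-8\eps$ or more.

\subsection{A Reference Partition}

\begin{lemma}\label{lem:reference}
There are a set $T$ of agents, at most $K+1$ subsets $T_c\subseteq T$ of size at least $n/(3\Lambda^2)$, a number $\ell_0\ge\ell-E$, and a coloring of the first $\ell_0$ positions with at most $2K+2$ colors, for which the following holds. There are $n'$ disjoint bundles that cover the first $\ell_0$ positions, with at most $k$ of these in each bundle, and a further disjoint set $W$ of positions, such that:
\begin{enumerate}
\item[(a)] At most half of the bundles carry a label. A bundle with label $c$ is liked by all of $T_c$, and an unlabeled bundle is liked by all of $T$.
\item[(b)] All but at most $E$ bundles are \emph{plain}. A plain bundle lies within the first $\ell_0$ positions, and (a) remains true if it is replaced by any set with the same number of positions of each color.
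\item[(c)] An agent whose value for the positions after $\ell_0$ is $y$ values $W$ at $\eps y-1$ or more.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in T_0$, group her first $\ell_i$ positions into classes by decreasing level, and let her tokens form one last class. Let $s^i_c$ be the size of class $c$, and put $\delta=\eps/4$. At the cost of a factor $(\log n)^{O(K)}$, pass to a subset $T\subseteq T_0$ in which each class is either empty for all agents, or has size in $[\sigma_c,(1+\delta)\sigma_c]$ for all agents, where $\sigma_c\ge1$. Delete the empty classes, and number the others $1,\dots,K'$. Put $b^i_c=s^i_1+\dots+s^i_c$ and $b^i_0=0$.

\emph{Resolving classes.} Class $c$ is \emph{resolved} if the numbers $b^i_{c-1}$, for $i\in T$, lie in an interval of length $\delta\sigma_c$. Class $1$ is resolved. Suppose that for an unresolved class $c$, some interval of length $4K'\sigma_c$ contains $b^i_{c-1}$ for at least $|T|/(2K')$ agents. Then restrict $T$ to the agents in the most populated subinterval of length $\delta\sigma_c$. This resolves $c$, keeps resolved classes resolved, and costs a factor $O(K^2/\delta)$. After at most $K'$ repetitions there is no such class.

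A \emph{block} is a resolved class $c$, together with the maximal run $c+1,\dots,d$ of unresolved classes that follows it (possibly $d=c$). Let $Q_c$ be the largest integer for which $T_c=\{i\in T:b^i_c\ge Q_c\}$ has at least $|T|/(2K')$ members. All factors lost since $T_0$ multiply to $(\log n)^{O(K)}$, so $|T_c|\ge n/(3\Lambda^2)$.

\emph{Choosing a host.} We claim that fewer than $|T|/K'$ agents of $T$ have $b^i_d>Q_c$. Fewer than $|T|/(2K')$ have $b^i_c>Q_c$, which settles the case $d=c$. If $d>c$, let $e\in\{c+1,\dots,d\}$ maximize $\sigma_e$, and put $\Delta=2K'\sigma_e$. Then $b^i_d-b^i_c\le\Delta$. If $b^i_c\le Q_c<b^i_d$, it follows that $b^i_{e-1}$ is within $\Delta$ of $Q_c$. As $e$ is unresolved, this holds for fewer than $|T|/(2K')$ agents. The claim follows.

Hence there is a \emph{host} $h\in T$ with $b^h_d\le Q_c$ for every block. If the tokens form a resolved class, they form a block by themselves, which we postpone. Each other block corresponds to the interval of positions $J_c=(b^h_{c-1},b^h_d]$. These intervals partition the first $\ell_0$ positions, for some $\ell_0\ge\ell_h$.

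\emph{Filling the bundles.} A position in $J_c$ is \emph{risky} if it exceeds $\min_{i\in T}b^i_c$. Every position in $J_c$ is worth at least the level of class $c$ to all of $T_c$. If it is not risky, this holds for all of $T$. Since $c$ is resolved, the numbers $b^i_c$ lie in an interval of length $2\delta\sigma_c$, and this interval contains $Q_c$. So $J_c$ has at most $2\delta\sigma_c\le|J_c|/(2k)$ risky positions. The color of a position records its block and whether it is risky.

View each position and token in the host's bundles as a vacancy. Each bundle has at most $k$ vacancies. We fill the vacancies of classes $c,\dots,d$ with the positions of $J_c$, so that no bundle gets two risky positions. This is possible by Hall's theorem: any collection of blocks has vacancies in at least $\sum|J_c|/k$ bundles, which is at least its number of risky positions.

Label a bundle by $c$ if it receives a risky position of $J_c$. There are at most $\ell_0/(2k)\le n'/2$ labeled bundles. For the agents named in (a), every filled vacancy is worth at least its original value to the host. This depends only on the colors of the positions used. The plain bundles are those that had no tokens.

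\emph{The later positions.} Apply Lemma~\ref{lem:st} to the positions after $\ell_0$, in their common order. The recipient $W$ has a fraction $\eps$ of each position, which gives (c). If the token class was postponed, each bundle with $r$ tokens is also a recipient, with a fraction $(1-\eps)r/s^h_{K'}$ of each position.

In that case, consider $i\in T$. Her positions after $\ell_i$ have values below $\eps$ and total value at least $\eps\sigma_{K'}$. At most $\delta\sigma_{K'}$ of them are among the first $\ell_0$. So even with her values truncated at $\eps$, the positions after $\ell_0$ are worth at least $\eps(1-\delta)\sigma_{K'}\ge\eps(1-2\delta)s^h_{K'}$. A bundle with $r\le k$ tokens therefore receives value at least $(1-\eps)(1-2\delta)\eps r-\eps\ge\eps r-3\eps$ in their place. Since the host's bundles were worth at least $1-5\eps$, this completes the proof of (a) and (b). \qed
\end{proof}

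\subsection{Completing the Allocation}

We use the Steinitz lemma in the form proved by Grinberg and Sevast'yanov~\cite{GS}. It states that for any norm on $\mathbb R^D$, finitely many vectors of norm at most $1$ and sum zero can be ordered so that all partial sums have norm at most $D$.

\medskip\noindent\textbf{Setting bundles aside.}
Call an agent \emph{outlying} if she values the positions after $\ell_0$ at $\eps n$ or more. By (O1), any other agent values the plain bundles at $(1-3\eps)n-kE\ge(1-4\eps)n$ or more in total. Each plain bundle is worth at most $k$, so she likes at least $\eps^2n$ of them.

Each agent with a plan from (O2) discards those of her bundles that use a position outside the plain bundles. There are at most $(k+2)E$ such positions among the first $\ell+E$, so she retains at least $n-(k+3)E$ bundles.

Let $\alpha=n^{-0.01}$. Set aside all reference bundles that are not plain, and set aside each plain one independently with probability $\alpha$. Let $Y_1,\dots,Y_m$ be the other reference bundles, and let $U$ be their union. By Hoeffding's inequality and a union bound, we can fix an outcome with the following properties.
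\begin{enumerate}
\item[(i)] $|m-(1-\alpha)n|\le3E$, and at least $\alpha n/3$ unlabeled bundles are set aside.
\item[(ii)] Every agent who is not outlying likes at least $n^{0.98}$ bundles that are set aside.
\item[(iii)] For every retained plan and every level, if the plan uses $y$ positions of that level, then at least $(1-\alpha)y-n^{0.6}$ of them lie in $U$.
\end{enumerate}

Every agent with a retained plan now has a plan within $U$, with $t=\lfloor(1-\alpha)n-n^{0.97}\rfloor$ bundles of value at least $1-2\eps$. To see this, let her keep each of her bundles independently with probability $1-\alpha$. In some outcome, the number of kept bundles, and the number of positions that they use at each level, are all within $n^{0.6}$ of their expectations. After discarding $O(Kn^{0.6})$ more bundles, she can by (iii) replace all her positions by distinct positions in $U$ of the same levels.

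\medskip\noindent\textbf{Setting agents aside.}
Let $r=\lfloor n^{0.975}\rfloor$. For each label $c$, choose $H_c\subseteq T_c$ whose size is $r$ plus the number of set-aside bundles with label $c$, with these sets pairwise disjoint. Extend their union to a set $H\subseteq T$ of size $n'-m$, the number of set-aside bundles. This is possible because $(K+1)r\le\alpha n/3$, and $n'-m\le2\alpha n\le n/(3\Lambda^2)$.

There are $m$ agents outside $H$, and all but at most $E$ of them have a plan within $U$. Apply Lemma~\ref{lem:slack} to $m'=\lfloor(1-n^{-1/4})t\rfloor$ of these agents, with $N_2=\emptyset$. We obtain disjoint sets $X_1,\dots,X_{m'}\subseteq U$ of size at most $k$, each liked by its agent. Add the unused positions of $U$ to these sets, keeping their sizes at most $2k$. Put $X_j=\emptyset$ for $m'<j\le m$. Note that $m-m'\le2n^{0.97}$.

\medskip\noindent\textbf{The exchange.}
Let $z_j$ be the vector of color counts of $X_j$, minus that of $Y_j$. These are integer vectors of dimension $D\le2K+2$, with $\|z_j\|_\infty\le2k$. They sum to zero, since both families partition $U$.

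By the Steinitz lemma, any subfamily with sum zero can be ordered so that its partial sums take at most $(4kD+1)^D\le\Lambda$ values. If it has more than $\Lambda$ members, two partial sums coincide, and it splits into two smaller subfamilies with sum zero. Hence the indices $1,\dots,m$ can be partitioned into groups of size at most $\Lambda$, each with sum zero.

Let $J$ be the union of the groups that contain an index greater than $m'$. Then $|J|\le2\Lambda n^{0.97}\le r$. For $j\notin J$, give $X_j$ to its agent. The positions in $\bigcup_{j\in J}X_j$ have the same color counts as $\bigcup_{j\in J}Y_j$. Divide them into $|J|$ new bundles, with the color counts and the labels of the bundles $Y_j$ for $j\in J$. By Lemma~\ref{lem:reference}(b), these new bundles satisfy Lemma~\ref{lem:reference}(a).

\medskip\noindent\textbf{The last agents.}
Exactly $|J|\le r$ agents outside $H$ are unserved. Each takes a distinct set-aside bundle. By (ii), those who are not outlying can take bundles that they like. The outlying ones value $W$ at $\eps^2n-1\ge2r$ or more. Since no position is worth more than $1$, bag filling within $W$ gives each of them value at least $1$.

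The new bundles and the remaining set-aside bundles number exactly $|H|$. At most $|H_c|$ of them have label $c$, and we give these to distinct members of $H_c$. The unlabeled bundles go to the other members of $H$, who all belong to $T$.

Every agent of the ordered instance now has a bundle that she likes. Together with Propositions~\ref{pro:slack} and~\ref{pro:ordered}, this gives a $(1-8\eps)$-MMS allocation in every case, and proves Theorem~\ref{thm:large}.

\end{document}
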